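\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\newtheorem{Corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Convergence of generalized cones and timelike curvature bounds:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunzinger and Steinbauer proved that lower timelike curvature bounds of Lorentzian
products and generalized cones pass to the limit when the fibers converge in the
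Gromov-Hausdorff sense. We give an elementary proof of these theorems, and of the
accompanying convergence of null distances. The Lorentzian part of the argument
rests on the Cauchy-Schwarz inequality and scalar Sturm comparison. The only
substantial result we quote is Toponogov's globalization theorem.
\end{abstract}

\section{Introduction}

Lower curvature bounds in the sense of Alexandrov survive Gromov-Hausdorff (GH)
limits \cite{BGP,BBI}. To formulate a Lorentzian counterpart of this fact one needs
a metric on spacetimes and a notion of curvature for nonsmooth limits. The first is
supplied by the null distance of Sormani and Vega \cite{SV16}, whose convergence on
warped products was studied by Allen and Burtscher \cite{AB19}. The second is
supplied by the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS18}.

Kunzinger and Steinbauer \cite{KSt} brought the two together for generalized cones
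$I\times_fX$. They showed that the null distance depends continuously on the warping
function $f$. Their main results \cite[Thms.\ 4.21, 4.22]{KSt} then state that lower
timelike curvature bounds persist under GH convergence of the fibers, both for
products and for cones with suitably concave warping functions.

The proofs given there are short deductions from theorems of Alexander, Graf,
Kunzinger and S\"amann \cite[Cor.\ 5.4, Thm.\ 5.7]{AGKS}, which carry the Lorentzian
difficulty. Behind the curvature bound for cones stand the structure theory of
maximal curves in \cite[Sec.\ 3]{AGKS}, a transfer of triangles to a cone with model
fiber, and the semi-Riemannian comparison theorem of Alexander and Bishop
\cite{AB08}. The last of these involves a matrix Riccati equation along geodesics of
all causal characters. More recently, Ketterer \cite{Ket} extended the bound of
\cite{AGKS} to nonsmooth warping functions by a convergence argument.

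In this work we prove the theorems of \cite{KSt} just described without using any of
these results. Three steps take their place. First, one application of the
Cauchy-Schwarz inequality determines the time separation and all maximal curves of
positive length. Second, the resulting formula provides coordinates in which the
metric of the model cone is diagonal, so that the two curvature hypotheses become two
scalar Sturm inequalities. Third, a critical point argument compares a vertex of a
triangle with the opposite side, even when part of that side is spacelike to the
vertex. Thus no spacelike or null geodesic of the cone has to be considered. Closed
intervals and $C^2$ warping functions need no separate treatment.

Several ingredients are borrowed. The passage to the model fiber, and the lifting of
fiber triangles in the proof of Theorem \ref{th:product}, are ideas of \cite{AGKS}.
The first step is a calibration in the classical style of Weierstrass, using the
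familiar conserved momentum of warped product geodesics \cite{ON83}. The modified
distance goes back to Karcher \cite{Kar}, and its signed version is used in
\cite{AB08}. For convexity formulations of timelike curvature bounds see \cite{BKR},
and for Hessian comparison on general smooth spacetimes see \cite{BKOR}.
\medskip

Section \ref{sec:prelim} contains the definitions and the classical facts we use.
In Section \ref{sec:comparison} we prove triangle comparison in generalized cones.
The convergence theorems follow in Section \ref{sec:convergence}.
\medskip

We finish with some conventions. Intervals are nondegenerate, $|I|$ is the length of
$I$, and distances in length spaces are finite. We write $\mathbb M^2(K)$ and
$\mathbb L^2(\kappa)$ for the simply connected Riemannian and Lorentzian model
surfaces, with $\kappa>0$ corresponding to de Sitter space. Our $\kappa$ is the $K'$
of \cite{KSt}. We put $D_K=\pi/\sqrt K$ for $K>0$ and $D_K=\infty$ otherwise.

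\section{Preliminaries}\label{sec:prelim}

Let $I$ be an interval, $f:I\to(0,\infty)$ continuous and $(X,d)$ a length space. An
absolutely continuous curve $(\alpha,\beta)$ in $I\times X$ with $\alpha$ strictly
monotone is \emph{causal} if $f(\alpha)v_\beta\le|\dot\alpha|$ almost everywhere,
where $v_\beta$ is the metric speed. It is \emph{timelike} if the inequality is
strict almost everywhere, and \emph{future directed} if $\alpha$ increases. Its
length is $\int(\dot\alpha^2-f(\alpha)^2v_\beta^2)^{1/2}$. We write $p\ll q$ if a
future directed timelike curve runs from $p$ to $q$, and $p\le q$ if a causal one
does or $p=q$. The \emph{time separation} $\rho(p,q)$ is the supremum of the lengths
of future directed causal curves from $p$ to $q$, or $0$ if there are none. These
data form the \emph{generalized cone} $I\times_fX$. Concatenation gives the reverse
triangle inequality $\rho(p,q)+\rho(q,w)\le\rho(p,w)$ for $p\le q\le w$. A future
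directed causal curve is \emph{maximal} if $\rho$ is additive along it; this is the
condition $L_\rho(\gamma)=\rho(p,q)$ of \cite{KS18}.

Following \cite{KS18,KSt}, the cone has \emph{timelike curvature bounded below by
$\kappa$} if each point has a neighborhood $U$ with these properties:
\begin{itemize}
\item[(C1)] $\rho$ is finite and continuous on $U\times U$.
\item[(C2)] Any $p\ll q$ in $U$ are joined by a maximal curve in $U$.
\item[(C3)] Consider a triangle $x\ll y\ll z$ in $U$ with maximal sides, subject to
the size restrictions for $\kappa$, and a triangle $\bar x\ll\bar y\ll\bar z$ in
$\mathbb L^2(\kappa)$ with the same side lengths. Then
$\rho(p,q)\le\bar\rho(\bar p,\bar q)$ for all $p,q$ on the sides. Here a bar marks
the point of the corresponding side with the same time separations from its ends.
\end{itemize}
Our neighborhoods will be so small that all sides are shorter than $D_{-\kappa}$,
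and the size restrictions will play no further role.
\medskip

A geodesic triangle in a length space \emph{satisfies $K$-comparison} if the distance
from each vertex to each point of the opposite side is at least the corresponding
distance in the triangle with equal side lengths in $\mathbb M^2(K)$. A compact
length space is geodesic, and it has \emph{curvature $\ge K$} if every point has a
neighborhood in which all triangles satisfy $K$-comparison. We use Toponogov's
globalization theorem in its standard form, see \cite{BGP}, \cite[Ch.\ 10]{BBI} or
\cite[Ch.\ 8]{AKP}, and \cite{LS} for a short proof of (a)$\Rightarrow$(b).

\begin{Theorem}\label{th:toponogov}
For a compact length space the following are equivalent:
\begin{itemize}
\item[(a)] It has curvature $\ge K$.
\item[(b)] All triangles of perimeter $<2D_K$ satisfy $K$-comparison.
\item[(c)] If $x_0,\dots,x_3$ are distinct and the three triples $(x_0,x_i,x_j)$,
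$1\le i<j\le3$, have perimeter $<2D_K$, then their comparison angles at $x_0$ in
$\mathbb M^2(K)$ add up to at most $2\pi$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{cor:limit}
Let compact length spaces $X_n$ of curvature $\ge K_n$ converge to the compact space
$X$ in the GH sense, and let $K_n\to K$. Then $X$ is a length space of curvature
$\ge K$.
\end{Corollary}
\begin{proof}
The limit is a length space \cite[Thm.\ 7.5.1]{BBI}. The angles in (c) depend
continuously on the distances and on $K$, so (c) passes to the limit.
\end{proof}

Next we fix the model functions. Let $S''=\kappa S$, $S(0)=0$, $S'(0)=1$, and put
$M(s)=\int_0^sS$. On $(0,D_{-\kappa})$ the function $S$ is positive and $M$ is strictly
increasing. Moreover, $M$ is even and solves
\begin{equation}\label{eq:ode}
h''=1+\kappa h .
\end{equation}
For $0<\ell<D_{-\kappa}$ and $s\in[0,\ell]$ define
\[
\lambda=\frac{S(\ell-s)}{S(\ell)},\qquad \mu=\frac{S(s)}{S(\ell)},\qquad
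H(u_0,u_1)=\lambda\big(u_0-M(s)\big)+\mu\big(u_1-M(\ell-s)\big).
\]
We suppress the dependence of $H$ on $\ell$ and $s$. Note that $H$ is nondecreasing
in both arguments.

\begin{Lemma}\label{lem:ode}
If $h\in C^2([0,\ell])$ satisfies $h''\ge1+\kappa h$, then $h$ lies above every
solution of \eqref{eq:ode} that is tangent to it at some point. Moreover,
$h(s)\le H(h(0),h(\ell))$, with equality if $h$ solves \eqref{eq:ode}.
\end{Lemma}
\begin{proof}
Let $h_0$ be the solution tangent to $h$ at $s$. Variation of constants gives
\[
(h-h_0)(\sigma)=\int_s^\sigma S(\sigma-\xi)\,(h''-1-\kappa h)(\xi)\,d\xi\ge0 .
\]
The function $y=h_0-M(\cdot-s)$ solves $y''=\kappa y$, so
$y(s)=\lambda y(0)+\mu y(\ell)$. Hence
$h(s)=h_0(s)=H(h_0(0),h_0(\ell))\le H(h(0),h(\ell))$.
\end{proof}

Finally, $\mathbb L^2(\kappa)$ is the Minkowski plane or covers the quadric
$\langle z,z\rangle=1/\kappa$ in a flat three-dimensional space. In the ambient
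coordinates put $\bar u(p,q)=-\frac12\langle p-q,p-q\rangle$. Timelike geodesics of
unit speed satisfy $\gamma''=\kappa\gamma$, so $\bar u(p,\gamma(\cdot))$ solves
\eqref{eq:ode} for \emph{every} $p$. For two points of a timelike triangle with sides
shorter than $D_{-\kappa}$, the value $\bar u$ is positive precisely when they are
timelike related. It then equals $M$ of their time separation, which is less than
$D_{-\kappa}$.

\section{Triangle comparison in generalized cones}\label{sec:comparison}

\subsection{The time separation}

For $c\in\R$ and $s\le t$ in $I$ set
\[
E_c=\sqrt{1+\frac{c^2}{f^2}},\qquad R(s,t,c)=\int_s^t\frac{c}{f^2E_c},\qquad
T(s,t,c)=\int_s^t\frac1{E_c}.
\]
If $s<t$, then $\partial_cR=\int_s^tf^{-2}E_c^{-3}>0$, and $R$ increases from $0$ to
$\int_s^t1/f$ as $c$ runs through $[0,\infty)$.

\begin{Lemma}\label{lem:rho}
Let $X$ be geodesic, $p=(s,x)$, $q=(t,y)$ and $r=d(x,y)$.
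\begin{itemize}
\item[(i)] The conditions $p\ll q$, $\rho(p,q)>0$ and $r<\int_s^t1/f$ are equivalent.
If they hold, then $\rho(p,q)=T(s,t,c)$, where $c\ge0$ is determined by $R(s,t,c)=r$.
\item[(ii)] In that case the maximal curves from $p$ to $q$ are, up to
parametrization, exactly the curves $\xi\mapsto(\xi,\beta(R(s,\xi,c)))$,
$\xi\in[s,t]$, with $\beta$ a unit speed shortest path from $x$ to $y$.
\item[(iii)] $\rho(p,q)$ is a continuous function of $(s,t,r)$, nonincreasing in $r$.
\end{itemize}
\end{Lemma}
\begin{proof}
Along a future directed causal curve $(\alpha,\beta)$, the Cauchy-Schwarz inequality
for the vectors $(1,|c|/f)$ and $((\dot\alpha^2-f^2v_\beta^2)^{1/2},fv_\beta)$ reads
\[
(\dot\alpha^2-f^2v_\beta^2)^{1/2}+|c|\,v_\beta\le E_c(\alpha)\,\dot\alpha .
\]
Integrating, we find for $p\le q$ that
\begin{equation}\label{eq:calib}
\rho(p,q)\le\psi(c):=\int_s^tE_c-cr\qquad\text{for all }c\in\R .
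\end{equation}
Observe that $\psi'=R-r$ and $\psi=T+c(R-r)$.

(i) We may assume $s\le t$. If $r\ge\int_s^t1/f$, then
$\psi(c)\le\int_s^t(E_c-c/f)\to0$ as $c\to\infty$. So $\rho(p,q)=0$, and there is no
timelike curve from $p$ to $q$. Otherwise choose $c$ with $R=r$. The curves in (ii)
have fiber speed $c/(f^2E_c)$, so they are timelike of length $T=\psi(c)$, and
\eqref{eq:calib} gives $\rho(p,q)=T$.

(ii) By (i), applied to subarcs, $\rho$ is additive along these curves. Conversely,
let $p\le p_1\le p_2\le q$ lie on a maximal curve, with $p_i=(t_i,x_i)$. Add the
inequalities \eqref{eq:calib} for the three consecutive pairs, using the number $c$
of (i) each time. The left sides add up to $\rho(p,q)$. By the triangle inequality in
$X$, the right sides add up to at most $\rho(p,q)$. Hence equality holds for
$(p_1,p_2)$, so $c$ minimizes the function $\psi$ of this pair. This gives
$d(x_1,x_2)=R(t_1,t_2,c)$, which is the claim.

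(iii) For $s\le t$ we have shown $\rho=\max(0,\inf_{c\ge0}\psi(c))$, and $\rho=0$ for
$s\ge t$. So $\rho$ is upper semicontinuous and nonincreasing in $r$. By (i) it is
continuous on the open set where it is positive, hence also lower semicontinuous.
\end{proof}

\subsection{Convexity along timelike geodesics}

In this subsection $J$ is an interval and $f:J\to(0,\infty)$ is a $C^2$-function with
\begin{gather}
f''\le\kappa f,\qquad \kappa f^2-(f')^2\le K,\label{eq:hyp}\\
|J|<D_{-\kappa},\qquad \int_J\frac1f<D_K.\label{eq:small}
\end{gather}
In a cone over $J$ all time separations are at most $|J|$. We call two points
\emph{comparable} if $p\ll q$, $q\ll p$ or $p=q$, and then put
\[
u(p,q)=M\big(\rho(p,q)+\rho(q,p)\big).
\]
We begin with the model cone $N=J\times_f\mathbb M^2(K)$, which carries the
Lorentzian $C^2$-metric $g=-dt^2+f^2g_{\mathbb M^2(K)}$. Its maximal timelike curves,
parametrized by proper time, are $C^2$ by Lemma \ref{lem:rho}, and hence are
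geodesics of $g$. Derivatives at endpoints of $J$ are one-sided.

\begin{Lemma}\label{lem:convex}
For $p\in N$ the functions $\rho(p,\cdot)$ and $\rho(\cdot,p)$ are $C^2$ on $I^+(p)$
and $I^-(p)$, respectively. If $\gamma$ is a unit speed timelike geodesic in one of
these sets, then $h=u(p,\gamma(\cdot))$ satisfies $h''\ge1+\kappa h$.
\end{Lemma}
\begin{proof}
By time reversal it suffices to treat $I^+(p)$. Let $p=(t_0,x_0)$ and take polar
coordinates $(r,\theta)$ about $x_0$. Then
$g=-dt^2+f^2dr^2+f^2\sn(r)^2d\theta^2$, where $\sn''=-K\sn$, $\sn(0)=0$ and
$\sn'(0)=1$. By Lemma \ref{lem:rho} and \eqref{eq:small} we have $r<D_K$ on $I^+(p)$,
and $\tau=\rho(p,\cdot)$ is given by
\[
r=R(t_0,t,c),\qquad \tau=T(t_0,t,c).
\]
Write $E=E_c(t)$ and $B=\partial_cR>0$. Allowing negative $c$ and using the implicit
function theorem, we see that $\tau$ is a $C^3$-function of $(t,r)$ that is even in
$r$. So $\tau$ is $C^2$ on $I^+(p)$, including the axis $r=0$. The assertion is an
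inequality for the Hessian of $M(\tau)$ on unit timelike vectors. By continuity it is
enough to prove it off the axis.

There we use $(\tau,c,\theta)$ as coordinates. From
\[
dr=\frac{c}{f^2E}\,dt+B\,dc,\qquad d\tau=\frac1E\,dt-cB\,dc,\qquad f^2E^2=f^2+c^2
\]
we obtain
\[
g=-d\tau^2+A^2dc^2+G^2d\theta^2,\qquad A=fEB,\quad G=f\sn(r).
\]
Let a dot denote $\partial_\tau$, that is, $E\,\partial_t$ at fixed $c$. Then
$\dot t=E$, $\dot r=c/f^2$, $\dot B=(fE)^{-2}$, $\dot E=-c^2f'/f^3$ and
$(fE)^{\textstyle\cdot}=f'$. Together with \eqref{eq:hyp} this yields
\begin{align*}
\dot A&=f'B+\frac1{fE}, &
\ddot A&=\frac{f''}{f}A\le\kappa A,\\
\dot G&=f'E\sn(r)+\frac cf\sn'(r), &
\ddot G&=\Big(\frac{f''}{f}E^2-\frac{c^2}{f^4}\big((f')^2+K\big)\Big)G
\le\kappa\Big(E^2-\frac{c^2}{f^2}\Big)G=\kappa G.
\end{align*}
For $Z=A$ and $Z=G$ the Wronskian $S(\tau)\dot Z-S'(\tau)Z$ thus vanishes at $\tau=0$
and is nonincreasing. Therefore $\dot A/A$ and $\dot G/G$ are at most $S'/S$.

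Along $\gamma$ we have $A^2(c')^2+G^2(\theta')^2=(\tau')^2-1$, and the
$\tau$-component of the geodesic equation gives
\[
-\tau''=A\dot A\,(c')^2+G\dot G\,(\theta')^2\le\frac{S'}{S}\big((\tau')^2-1\big).
\]
Consequently $h''=S\tau''+S'(\tau')^2\ge S'=1+\kappa h$.
\end{proof}

The next result is the central step. Its point is that $w$ need not be comparable
with all of $\gamma$.

\begin{Proposition}\label{prop:three}
Let $X$ be a compact length space of curvature $\ge K$. Let
$\gamma:[0,\ell]\to J\times_fX$ be a maximal curve from $a$ to $b\gg a$, parametrized
by proper time, and let $q=\gamma(s)$. If $w$ is comparable with $a$, $b$ and $q$,
then
\begin{equation}\label{eq:three}
u(w,q)\le H\big(u(w,a),u(w,b)\big).
\end{equation}
\end{Proposition}
\begin{proof}
If $s\in\{0,\ell\}$, both sides agree. They also agree if $w=\gamma(\sigma)$, since
$M(\cdot-\sigma)$ solves \eqref{eq:ode}. So let $0<s<\ell$, and let $w$ be timelike
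related to $a$, $b$ and $q$.

By Lemma \ref{lem:rho}, $\gamma$ projects to a shortest path in $X$, and the
projections of $w,a,b$ span a triangle of perimeter less than $2\int_J1/f<2D_K$.
Replace this triangle by its comparison triangle in $\mathbb M^2(K)$ and keep all time
coordinates. By Lemma \ref{lem:rho}, $\gamma$ turns into a maximal curve in $N$, and
$\ell$, $s$, $u(w,a)$ and $u(w,b)$ are unchanged. By Theorem \ref{th:toponogov}(b)
the fiber distance of $w$ and $q$ does not increase. So these points remain timelike
related and $u(w,q)$ does not decrease. We may therefore work in $N$.

If $w\ll a$ or $b\ll w$, then $\gamma$ lies in $I^+(w)$ or in $I^-(w)$, and
\eqref{eq:three} follows from Lemmas \ref{lem:convex} and \ref{lem:ode}.

In the remaining case $a\ll w\ll b$, we move from $q$ to $w$ instead. On
$I^+(a)\cap I^-(b)$ consider the $C^2$-function
\[
\Phi=H\big(u(\cdot,a),u(\cdot,b)\big).
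\]
Clearly $\Phi(q)=0$. Also,
\[
d\Phi_q=\frac{S(s)S(\ell-s)}{S(\ell)}\;d\big(\rho(a,\cdot)+\rho(\cdot,b)\big)_q=0,
\]
because $\rho(a,\cdot)+\rho(\cdot,b)$ has a maximum at the interior point $q$, by the
reverse triangle inequality. Let $\eta$ be a maximal curve between $q$ and $w$,
parametrized by proper time starting from $q$. It stays in $I^+(a)\cap I^-(b)$.
Lemma \ref{lem:convex}, the identity $1+\kappa M=S'$ and the addition formula for $S$
show that $h=\Phi\circ\eta$ satisfies
\[
h''\ge\kappa h+\lambda S'(s)+\mu S'(\ell-s)=\kappa h+1 .
\]
Since $h(0)=h'(0)=0$, Lemma \ref{lem:ode} gives $h\ge M$. At the endpoint $w$ this is
\eqref{eq:three}.
\end{proof}

\subsection{The curvature bound}

Two applications of Proposition \ref{prop:three} now give the statement that
\cite{KSt} takes from \cite[Cor.\ 5.4]{AGKS}.

\begin{Theorem}\label{th:cone}
Let $I$ be any interval, let $f:I\to(0,\infty)$ be a $C^2$-function satisfying
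\eqref{eq:hyp}, and let $X$ be a compact length space of curvature $\ge K$. Then
$I\times_fX$ has timelike curvature bounded below by $\kappa$.
\end{Theorem}
\begin{proof}
Every point of $I$ lies in a relatively open subinterval $J$ satisfying
\eqref{eq:small}. Put $U=J\times X$. Causal curves with endpoints in $U$ stay in $U$,
and Lemma \ref{lem:rho} gives (C1) and (C2).

For (C3) we may assume that $p\ll q$ and that $p,q$ do not lie on a common side. Then
one of them, call it $w$, lies on $xy$ or on $yz$, and so is comparable with all three
vertices. Let $a,b$ be the ends of the side containing $w$. For every vertex $v$,
Proposition \ref{prop:three} and the equality case of Lemma \ref{lem:ode} give
\[
u(v,w)\le H\big(u(v,a),u(v,b)\big)
=H\big(\bar u(\bar v,\bar a),\bar u(\bar v,\bar b)\big)=\bar u(\bar v,\bar w).
\]
Now apply Proposition \ref{prop:three} to $w$ and the side containing the other one of
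$p,q$. If $v_0,v_1$ are the ends of that side and $H$ now refers to it, we get
\[
0<u(p,q)\le H\big(u(w,v_0),u(w,v_1)\big)
\le H\big(\bar u(\bar w,\bar v_0),\bar u(\bar w,\bar v_1)\big)=\bar u(\bar p,\bar q).
\]
So $\bar p$ and $\bar q$ are timelike related, and their time separation is at least
$\rho(p,q)$.

It remains to exclude $\bar q\ll\bar p$. Let $v$ be the common vertex of the two
sides. On these sides the function $\rho(v,\cdot)-\rho(\cdot,v)$ is strictly increasing
with respect to $\ll$, by the reverse triangle inequality. The same holds for its
analog in the model triangle, and the two functions agree at corresponding points.
Hence $p\ll q$ rules out $\bar q\ll\bar p$.
\end{proof}

\section{Convergence of generalized cones}\label{sec:convergence}

\subsection{Null distance}

A \emph{piecewise causal} curve $(\alpha,\beta)$ is a finite concatenation of constant
curves and causal curves of either time orientation. The \emph{null distance}
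$\hat d_f(p,q)$ is the infimum of $\int|\dot\alpha|$ over all such curves from $p$ to
$q$. The zigzag construction of \cite{SV16,AB19} removes the causal constraint from
this definition. For an explicit formula in the case of increasing $f$, see \cite{PZ}.

\begin{Lemma}\label{lem:null}
For any length space $X$ and any continuous $f:I\to(0,\infty)$,
\begin{equation}\label{eq:null}
\hat d_f(p,q)=\inf\int\max\big(|\dot\alpha|,f(\alpha)v_\beta\big),
\end{equation}
the infimum being taken over all absolutely continuous curves $(\alpha,\beta)$ from
$p$ to $q$.
\end{Lemma}
\begin{proof}
On piecewise causal curves the integrand is $|\dot\alpha|$, which proves ``$\ge$''.

Suppose that $f\le m$ on a subinterval $J$ containing $s$ and $t$, and let
$\Lambda>\max(|s-t|,m\,d(x,y))$. Choose a path $[0,\Lambda]\to J$ from $s$ to $t$ that
is piecewise linear with slopes $\pm1$, and a path $[0,\Lambda]\to X$ from $x$ to $y$
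of speed at most $1/m$. Together they form a piecewise causal curve, so
\[
\hat d_f((s,x),(t,y))\le\max(|s-t|,m\,d(x,y)).
\]
Given $(\alpha,\beta)$ and $\eps>0$, cut the curve into finitely many pieces, on each
of which $\alpha$ stays in an interval where $f$ oscillates by at most $\eps$.
Applying the estimate to each piece and adding gives
$\hat d_f(p,q)\le\int\max(|\dot\alpha|,(f(\alpha)+\eps)v_\beta)$. Let $\eps\to0$.
\end{proof}

Part (i) of the following result gives \cite[Thm.\ 4.13]{KSt}. Part (ii) contains
\cite[Cor.\ 4.15(ii), Prop.\ 4.19]{KSt}.

\begin{Theorem}\label{th:null}
Let $f_n:I\to[c_0,\infty)$, $c_0>0$, be continuous and converge uniformly to $f$. Put
$\delta_n=\|f_n-f\|_\infty/c_0$.
\begin{itemize}
\item[(i)] For every length space $X$ we have
$|\hat d_{f_n}-\hat d_f|\le\delta_n\hat d_f$. In particular,
$\hat d_{f_n}\to\hat d_f$ uniformly on products of $\hat d_f$-balls.
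\item[(ii)] If $I$ is compact and the compact length spaces $X_n$ converge to the
compact space $X$ in the GH sense, then
$(I\times X_n,\hat d_{f_n})\to(I\times X,\hat d_f)$ in the GH sense.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) Insert $(1-\delta_n)f\le f_n\le(1+\delta_n)f$ into \eqref{eq:null}.

(ii) Let $x,y$ be points of a geodesic space $Z$, at distance $r$. There are
$1$-Lipschitz maps $Z\to\R$ and $\R\to Z$ taking $(x,y)$ to $(0,r)$ and back. By
\eqref{eq:null}, $\hat d_f((s,x),(t,y))$ therefore equals the null distance of $(s,0)$
and $(t,r)$ in $I\times_f\R$. The latter is $(\max f)$-Lipschitz in $r$ and at most
$|I|+r\max f$. Given a correspondence of distortion $\eps$ between $X_n$ and $X$, pair
$(t,x_n)$ with $(t,x)$ whenever $x_n$ corresponds to $x$. Using (i) on $I\times X_n$,
we see that the new correspondence has distortion at most
$\eps\max f+\delta_n(|I|+\max f\cdot\diam X_n)$. The claim follows.
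\end{proof}

\subsection{Stability of curvature bounds}

We arrive at the main results, \cite[Thm.\ 4.21]{KSt} and \cite[Thm.\ 4.22]{KSt}. In
both of them the cones converge with respect to their null distances, by Theorem
\ref{th:null}(ii).

\begin{Theorem}\label{th:product}
Let $I$ be a compact interval, and let compact length spaces $X_n$ converge to the
compact space $X$ in the GH sense. If every $I\times_1X_n$ has timelike curvature
bounded below by $0$, then so does $I\times_1X$.
\end{Theorem}
\begin{proof}
By Corollary \ref{cor:limit} and Theorem \ref{th:cone} with $f=1$ and $\kappa=K=0$, it
suffices to show that each $X_n$ has curvature $\ge0$. For $f=1$, Lemma \ref{lem:rho}
says that $\rho^2=(t-s)^2-d^2$ on timelike related pairs, and that maximal timelike
curves run along shortest paths at constant speed.

Given $o\in X_n$, choose a comparison neighborhood containing a set
$[t_0,t_0+2\eps]\times B_\eps(o)$. Any triangle with vertices
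$x,y,z\in B_{\eps/4}(o)$ lifts to a timelike triangle in this set, with vertices
$\hat x=(t_0,x)$, $\hat y=(t_0+\eps,y)$ and $\hat z=(t_0+2\eps,z)$. The point $m$ at
fraction $\mu$ of the side $yz$ lifts to $\hat m=(t_0+(1+\mu)\eps,m)\gg\hat x$.
Comparison with the Minkowski plane gives
\[
\rho(\hat x,\hat m)^2\le(1-\mu)\rho(\hat x,\hat y)^2+\mu\rho(\hat x,\hat z)^2
-\mu(1-\mu)\rho(\hat y,\hat z)^2 .
\]
The terms in $\eps^2$ cancel, since $(1+\mu)^2=(1-\mu)+4\mu-\mu(1-\mu)$. What remains
is
\[
d(x,m)^2\ge(1-\mu)d(x,y)^2+\mu\,d(x,z)^2-\mu(1-\mu)d(y,z)^2,
\]
which is $0$-comparison.
\end{proof}

\begin{Theorem}\label{th:main}
Let $I$ be a compact interval and $\kappa_n\to\kappa$. Let $f_n:I\to(0,\infty)$ satisfy
$f_n''\le\kappa_nf_n$ and converge in $C^2$ to $f:I\to(0,\infty)$. Let $X_n$ be compact
length spaces of curvature $\ge K_n:=\sup_I(\kappa_nf_n^2-(f_n')^2)$ that converge to
the compact space $X$ in the GH sense. Then $I\times_fX$ has timelike curvature
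bounded below by $\kappa$.
\end{Theorem}
\begin{proof}
In the limit, $f''\le\kappa f$ and $K_n\to K:=\sup_I(\kappa f^2-(f')^2)$. Thus
\eqref{eq:hyp} holds, and $X$ has curvature $\ge K$ by Corollary \ref{cor:limit}.
Theorem \ref{th:cone} applies.
\end{proof}

\begin{remark}
Some input from Alexandrov geometry is inherent in these statements. We have seen that
a compact length space $X$ has curvature $\ge0$ if and only if $I\times_1X$ has
timelike curvature bounded below by $0$. Hence any proof of Theorem \ref{th:product}
also proves the case $K_n=0$ of Corollary \ref{cor:limit}.
\end{remark}

\end{document}
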